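\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Perpetual wave breaking]{Perpetual wave breaking for the Camassa--Holm equation with transport noise}
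\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R60, 35B40; Secondary: 35B44, 35G25, 60H15}
\keywords{Camassa--Holm equation; transport noise; dissipative solution; wave breaking; long-time behaviour; noise-induced instability}

\begin{document}

\begin{abstract}
We study the long-time behaviour of the periodic Camassa--Holm equation driven by a smooth transport noise whose law is invariant under translations. We prove that, unless the noise is a rigid rotation, no nonconstant dissipative solution ever settles down. With probability one, the solution never becomes constant, its waves break at arbitrarily late times, it dissipates an infinite amount of energy at a positive relative rate, and its spatial mean oscillates between $-\infty$ and $+\infty$. In particular, every nonconstant classical solution blows up almost surely, and its lifespan has an exponential tail. The results hold for all nonconstant finite-energy data and for arbitrarily weak noise. The proof rests on a nonlinear instability of the constant states, which survives the loss of energy at wave breaking because the noise prevents waves from annihilating each other.
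\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{Background and main result}
This paper concerns the behaviour for large times of solutions to
\begin{equation}\label{eq:SCH}
\begin{aligned}
&0=\d u+\bigl[u\,\pd_xu+\pd_xP\bigr]\,\d t+\sum_{k\in\Z}\sigma_k\,\pd_xu\circ\d W^k,\\
&P=K*\Bigl(u^2+\frac12\abs{\pd_xu}^2\Bigr),\qquad (t,x)\in(0,\infty)\times\T.
\end{aligned}
\end{equation}
Here $\T=\R/(2\pi\Z)$, the kernel $K>0$ is the Green's function of $1-\pd_{xx}^2$, and the $W^k$ are independent Wiener processes. The noise functions are
\begin{equation}\label{eq:noise}
\sigma_0=a_0,\qquad \sigma_k=a_k\cos kx,\qquad \sigma_{-k}=a_k\sin kx\qquad(k\ge1),
\end{equation}
where $a_k\ge0$ decays faster than any power of $k$. Every smooth centred Gaussian velocity field on $\T$ that is white in time and translation invariant in law has such a representation. Viewed as a map from $\T$ to $\ell^2$, the family $\sigma=(\sigma_k)$ satisfies
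\begin{equation}\label{eq:kappa}
\abs{\sigma}^2=:2\nu,\qquad \sigma\cdot\sigma'=0,\qquad \abs{\sigma'}^2=\kappa:=\sum_{k\ge1}k^2a_k^2,
\end{equation}
with $\nu$ constant. The It\^o form of the noise term is therefore $\pd_xu\,\sigma\cdot\d W-\nu\,\pd_{xx}^2u\,\d t$. The number $\kappa$ measures how fast the noise stretches and compresses the circle.

If $\kappa=0$, a random rotation reduces \eqref{eq:SCH} to the deterministic Camassa--Holm (CH) equation \cite{CH}. Its smooth solutions are global when the momentum $u_0-u_0''$ does not change sign \cite{CE}. Other solutions break, in the sense that $\pd_xu$ becomes unbounded from below; see \cite{McKean} for the sharp criterion. Dissipative solutions continue past breaking by discarding the energy that concentrates \cite{BC,HR,XZ}. They conserve the mean and can lose only the finite energy they start with. They may also vanish in finite time, as in the collision of a peakon with its antipeakon.

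Transport noise entered the theory of the CH equation through the work of Holm \cite{Holm} and of Crisan and Holm \cite{CrH}. Local classical solutions are constructed in \cite{ABD,APT,ART}, and the viscous equation is treated in \cite{HKP}. Galimberti, Holden, Karlsen and Pang \cite{GHKP} obtained global dissipative solutions for $H^1$ data and a noise $\sigma(x)\pd_xu\circ\d W$. Their work is our starting point. It leaves open what these solutions do. The noise injects energy and wave breaking removes it, and the available estimates allow anything from extinction in finite time to exponential growth.

Earlier results on breaking under noise need sufficiently steep data and hold with positive probability. This is the case in \cite{CrH}, for constant noise functions, and in \cite{SSZ}, for additive noise. For the related Hunter--Saxton equation with linear $\sigma$, the law of the breaking time is found in \cite{HKP-HS}. The long-time results of \cite{APT} concern classical solutions that are kept global by diffusion or by a fast-growing It\^o noise. In higher dimensions, divergence-free transport noise is known to delay blow-up for various equations \cite{FGL}. We are not aware of a result on the long-time behaviour of \eqref{eq:SCH}, with $\kappa>0$, beyond wave breaking.

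\medskip

We show that the noise destroys every nonconstant globally regular solution and then sustains wave breaking forever. Set
\[
\bar u=\frac1{2\pi}\int_\T u\,\d x,\qquad E=\norm{u}_{H^1}^2=\int_\T u^2+\abs{\pd_xu}^2\,\d x,\qquad F=\norm{u-\bar u}_{H^1}^2.
\]
A dissipative solution is a weak solution in which no energy is created; see Definition \ref{def:sol}. Such solutions exist for all $u_0\in H^1(\T)$. They satisfy
\begin{equation}\label{eq:E}
\d E=\kappa\int_\T\abs{\pd_xu}^2\,\d x\,\d t+\int_\T\sigma'\bigl(u^2-\abs{\pd_xu}^2\bigr)\,\d x\cdot\d W-\d D.
\end{equation}
The nondecreasing process $D$ is the energy lost to wave breaking. It is constant on every time interval on which $\pd_xu$ is bounded from below.

\begin{thm}[perpetual wave breaking]\label{thm:main}
Suppose $\kappa>0$. Let $u$ be any dissipative solution of \eqref{eq:SCH} with nonconstant initial data $u_0\in H^1(\T)$. Then the following hold almost surely.
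\begin{itemize}
\item[(i)] The function $u(t)$ is nonconstant for every $t\ge0$.
\item[(ii)] The mean flow reverses infinitely often, with unbounded amplitude:
\[
\limsup_{t\to\infty}\bar u(t)=+\infty,\qquad \liminf_{t\to\infty}\bar u(t)=-\infty.
\]
\item[(iii)] Waves break at arbitrarily late times and dissipate infinite energy. In fact,
\[
\limsup_{t\to\infty}\,\bigl(D(t+1)-D(t)\bigr)=\infty.
\]
\item[(iv)] The energy grows at most polynomially, $\norm{u(t)}_{H^1}=O(t^5)$ as $t\to\infty$, and
\[
\liminf_{t\to\infty}\frac1t\int_0^t\frac{\d D(s)}{F(s)}\ge\frac{\kappa}{100}.
\]
\end{itemize}
Moreover, $\prob\bigl(D(t)=0\bigr)\le Ce^{-c\kappa t}$ for all $t\geq 0$, where $c>0$ is an absolute constant and $C=C(u_0,\sigma)$.
\end{thm}

\begin{cor}[almost sure blow-up]\label{cor:blowup}
Suppose $\kappa>0$ and $s>7/2$. Let $u$ be a classical solution of \eqref{eq:SCH} with nonconstant initial data, defined up to a stopping time $T^*$ and with paths in $C([0,T^*);H^s(\T))$. Then $\prob(T^*>t)\le Ce^{-c\kappa t}$. In particular, $T^*<\infty$ almost surely.
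\end{cor}

Constants are stationary solutions, so they have to be excluded. The behaviour in Theorem \ref{thm:main} needs both the noise and the nonlinearity. Without noise the mean is constant and $D\le E(0)$. Without the nonlinear terms the maximum principle bounds $\bar u$, and nothing breaks. We do not use uniqueness of dissipative solutions, and the numerical constants are not optimal.

\begin{rem}[scope]
Translation invariance with $\kappa>0$ requires at least two Wiener processes. The simplest example is the velocity field $\cos x\,\d W^1+\sin x\,\d W^{-1}$. A single nonconstant noise function, as in \cite{GHKP}, is not covered. As in \cite{GHKP}, the noise transports $u$. The model of \cite{CrH} transports the momentum instead, which adds the terms $K*(2\sigma_k'u+\sigma_k''\pd_xu)\circ\d W^k$ to \eqref{eq:SCH}, and we make no claim about it. Whether \eqref{eq:SCH} has an invariant probability measure supported away from the constants remains open.
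\end{rem}

\subsection{Outline of main ideas}
Write $q=\pd_xu$ and $q_\pm=\max(\pm q,0)$. The argument is Eulerian and uses only renormalised forms of the equation. As in \cite{GHKP,XZ}, positive and negative slopes are treated separately.

The mean $\bar u$ is a continuous local martingale. Hence it either converges or oscillates without bound. In both cases it returns to a bounded set, and we need to understand what happens there. For large energy, we show in Section \ref{sec:dissipation} that a fixed fraction of the energy is dissipated within a short time. The entropy that detects this comes from Brandolese's blow-up criterion $q<-\abs{u}$ \cite{Bra}.

The main work is at small energy. We must show that a solution, however close to a constant, escapes with a probability that is bounded from below. Noise-induced instability is usually derived from a positive Lyapunov exponent \cite{Ben,CZH,FS}, and we borrow the use of small powers as Lyapunov functions from that theory. Here, however, the linearised equation does not control the dynamics. A solution that is small in $H^1$ can be about to break and lose almost all of its energy in an arbitrarily short time. The escape has three stages.

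First, the solution must survive such collisions (Section \ref{sec:survival}). A collapsing front changes the slope elsewhere through the pressure. Complete annihilation can only occur if $q_+\approx K*q_-$, and the difference $q_+-K*q_-$ is unaffected by the collapse to leading order. The noise does affect it, through a commutator that does not vanish on any nonzero positive measure. This alone is not enough, because a Brownian quantity can be stopped at a zero. We exclude such timing by showing that the total noise felt during the collision is determined in advance, up to constants, by the functional
\[
H=\iint\frac{q_-(x)\,q_-(x')}{1+q_-(x)+q_-(x')}\,\d x\,\d x'.
\]

Second, a short burst of one Fourier mode of the noise compresses the positive slopes, so that $\int q_+^2\gg(\int q_+)^2$. Third, such concentrated slopes keep growing until their energy is of order one. The point is that $\int q_+^2$ grows exponentially, while $\int q_+$, which bounds the damage that later collisions can do, grows more slowly. These two stages occupy Section \ref{sec:instability}.

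Section \ref{sec:proof} combines the estimates by means of L\'evy's zero--one law. Appendix \ref{sec:existence} constructs dissipative solutions for the noise \eqref{eq:noise}.

\section{Preliminaries and solution concept}\label{sec:prelim}

\subsection{Dissipative solutions}
Integrals with no indicated domain are over $\T$, with respect to $x$. We put $f=u^2-P$. Note that both $q_+$ and $q_-$ are nonnegative. Identities between stochastic differentials are understood in integrated form, almost surely and for all times.

\begin{defin}[dissipative solution]\label{def:sol}
Consider a stochastic basis that satisfies the usual conditions and carries the Wiener processes $W=(W^k)$. A dissipative solution of \eqref{eq:SCH} is an adapted process $u$ whose paths are weakly continuous in $H^1(\T)$ and which satisfies, for all $\psi\in C^\infty(\T)$,
\begin{align}
\d\int\psi u&=\int\Bigl[\bigl(\tfrac12u^2+P\bigr)\psi'+\nu u\psi''\Bigr]\,\d t+\int u\,(\psi\sigma)'\cdot\d W,\label{eq:weak}\\
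\d\int\psi q_+^2&=\int\Bigl[(u\psi'+\nu\psi''+\kappa\psi)q_+^2+2\psi fq_+\Bigr]\,\d t+\int(\psi'\sigma-\psi\sigma')q_+^2\cdot\d W.\label{eq:qplus}
\end{align}
\end{defin}

Condition \eqref{eq:qplus} says that no energy enters through $q=+\infty$. By Lemma \ref{lem:renorm} below, it follows from \eqref{eq:weak} on any time interval on which $q$ is bounded from above. Its analogue for one Wiener process is satisfied, in distributional form, by the vanishing viscosity limits of \cite[Section 7]{GHKP}. The next result is proved in Appendix \ref{sec:existence}.

\begin{prop}[existence]\label{prop:existence}
For every $u_0\in H^1(\T)$, and on every stochastic basis as above, there is a dissipative solution with $u(0)=u_0$. Any classical solution as in Corollary \ref{cor:blowup}, with the same data and noise, coincides with it on $[0,T^*)$.
\end{prop}

\subsection{Renormalisations}
For a function $S(u,q)$, set
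\[
\cG S=qS-\tfrac12q^2S_q+fS_q-\pd_xP\,S_u.
\]

\begin{lem}[renormalisation]\label{lem:renorm}
Let $u$ be adapted, weakly continuous in $H^1(\T)$, and satisfy \eqref{eq:weak}. Let $S\in C^2(\R^2)$, with $S_q$ and the Hessian of $S$ bounded when $u$ ranges over a bounded set. Then, for $\psi\in C^\infty(\T)$,
\begin{equation}\label{eq:renorm}
\begin{aligned}
\d\int\psi S={}&\int\Bigl[(u\psi'+\nu\psi'')S+\psi\,\cG S+\tfrac\kappa2\psi\,q^2S_{qq}\Bigr]\,\d t\\
&+\int\Bigl[\psi'S\,\sigma+\psi\,(S-qS_q)\,\sigma'\Bigr]\cdot\d W.
\end{aligned}
\end{equation}
The identity also holds for continuous $S$ that have these properties on each of finitely many closed strips $\{q_j\le q\le q_{j+1}\}$ covering $\R^2$, provided that $S_q$ is continuous away from $q=0$. Derivatives in $q$ are then taken from the left.
\end{lem}

\begin{proof}
We follow the mollification argument of \cite{GHKP,HKP}, which simplifies for the noise \eqref{eq:noise}. Let a subscript $\eps$ denote convolution with a standard mollifier, and set $r_\eps=(\sigma q)_\eps-\sigma q_\eps$. Then
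\[
\d u_\eps=\bigl[\nu\,\pd_{xx}^2u_\eps-(uq)_\eps-\pd_xP_\eps\bigr]\,\d t-(\sigma q_\eps+r_\eps)\cdot\d W,
\]
and the equation for $q_\eps$ follows by differentiation, using $\pd_{xx}^2P=-f-\frac12q^2$. The DiPerna--Lions commutator lemma \cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{Lions} gives, for each $t$,
\[
\pd_x\bigl((uq)_\eps-uq_\eps\bigr)\to0\ \text{ in }L^1,\qquad r_\eps\to0\ \text{ in }H^1(\T;\ell^2),
\]
with bounds that depend only on $\norm{u(t)}_{H^1}$.

Apply It\^o's formula to $S(u_\eps,q_\eps)$ for fixed $x$. By \eqref{eq:kappa}, $\abs{\pd_x(\sigma q_\eps)}^2=2\nu\abs{\pd_xq_\eps}^2+\kappa q_\eps^2$. Thus the second-order terms that do not contain $r_\eps$ add up to $\nu\,\pd_{xx}^2S+\frac\kappa2q_\eps^2S_{qq}$. The terms that contain $r_\eps$ clearly tend to zero in $L^1$, except perhaps for bounded multiples of $\pd_xq_\eps\,\sigma\cdot r_\eps$ and $\pd_xq_\eps\,\sigma\cdot\pd_xr_\eps$. Since $\abs{\sigma(x)\cdot(\sigma(y)-\sigma(x))}\le\frac\kappa2\abs{x-y}^2$ and $\sigma\cdot\sigma'=0$,
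\[
\norm{\sigma\cdot r_\eps}_{L^2}+\eps\norm{\sigma\cdot\pd_xr_\eps}_{L^2}\le C\eps^2\norm{q}_{L^2}.
\]
As $\eps\,\pd_xq_\eps\to0$ in $L^2$, these two terms vanish in the limit as well.

Now test with $\psi$, integrate by parts, and let $\eps\to0$. The left-hand side converges for every $t$. The right-hand side converges in probability, locally uniformly in $t$, by dominated convergence. This proves \eqref{eq:renorm}. For the last claim, mollify $S$ in $q$ from the left. A jump of $S_q$ at $q=0$ contributes $O(\eps)$ to $q^2S_{qq}$, and all other terms converge by dominated convergence.
\end{proof}

\begin{lem}[dissipated energy]\label{lem:D}
Let $u$ be a dissipative solution and $0\le\psi\in C^\infty(\T)$. There is a nondecreasing right-continuous process $D^\psi$, with $D^\psi(0)=0$, such that
\begin{equation}\label{eq:qminus}
\begin{aligned}
\d\int\psi q_-^2={}&\int\Bigl[(u\psi'+\nu\psi''+\kappa\psi)q_-^2-2\psi fq_-\Bigr]\,\d t\\
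&+\int(\psi'\sigma-\psi\sigma')q_-^2\cdot\d W-\d D^\psi.
\end{aligned}
\end{equation}
The process $D=D^1$ satisfies \eqref{eq:E}. It is constant on time intervals on which $q$ is bounded from below.
\end{lem}

\begin{proof}
Use \eqref{eq:renorm} with $S=q_-^2-(q_--\ell)_+^2$, for which $qS-\frac12q^2S_q=-\ell q_-(q_--\ell)_+$. All other terms converge as $\ell\to\infty$. Hence so does $\ell\int_0^t\int\psi q_-(q_--\ell)_+$, and we call its limit $D^\psi(t)$. The function $t\mapsto\int\psi q_-^2$ is lower semicontinuous. Therefore $D^\psi$ is upper semicontinuous and, being nondecreasing, right-continuous. Adding \eqref{eq:qplus}, \eqref{eq:qminus} and \eqref{eq:renorm} for $S=u^2$, all with $\psi=1$, gives \eqref{eq:E}.
\end{proof}

\subsection{Basic quantities and conventions}
From now on $\kappa>0$, the process $u$ is a dissipative solution, and $n\ge1$ is a fixed index with $a_n>0$. Set
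\[
v=u-\bar u,\qquad \delta=\int q_+=\int q_-,\qquad Q_\pm=\int q_\pm^2,\qquad Q=Q_++Q_-.
\]
Then $\norm{v}_{L^\infty}\le\delta$, $\delta^2\le2\pi Q_\pm$ and $\norm{v}_{L^2}^2\le Q$. Since $K$ is bounded above and below,
\begin{equation}\label{eq:f}
\begin{gathered}
f=(u^2-K*u^2)-\tfrac12K*q^2,\\
\abs{u^2-K*u^2}\le C(\abs{\bar u}+\delta)\delta,\qquad C^{-1}Q\le K*q^2\le CQ.
\end{gathered}
\end{equation}
Let $\chi_+$ and $\chi_-$ be the indicators of $\{q>0\}$ and $\{q\le0\}$. Lemma \ref{lem:renorm} yields
\begin{gather}
\d\int\psi q_\pm=\int\Bigl[(u\psi'+\nu\psi'')q_\pm\pm\psi\bigl(\tfrac12q_\pm^2+f\chi_\pm\bigr)\Bigr]\,\d t+\int\psi'q_\pm\,\sigma\cdot\d W,\label{eq:mass}\\
\d\bar u=\frac1{2\pi}\int\sigma'v\cdot\d W,\qquad \frac{\d\delta}{\d t}=\frac12Q_++\int f\chi_+,\label{eq:mean}\\
\d\int v^2=\Bigl[-2\int v\,\pd_xP-\frac1{2\pi}\Bigl|\int\sigma'v\Bigr|^2\Bigr]\,\d t+\int\sigma'v^2\cdot\d W.\label{eq:v}
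\end{gather}
In particular, $\bar u$, $\delta$ and $Q_+$ are continuous, whereas $Q_-$, $E$ and $F$ are right-continuous and can only jump downwards. The extinction time is
\[
\zeta=\inf\{t\ge0:\delta(t)=0\}.
\]

We write $\d X\le b\,\d t+O(g)\cdot\d W$ if $X-\int b\,\d t-\int G\cdot\d W$ is nonincreasing for some process $G$ with $\abs{G}\le Cg$, and similarly for $\ge$ and $=$. Constants may always depend on $\sigma$.

In Sections \ref{sec:dissipation}--\ref{sec:instability}, probabilities and expectations are conditional on $\cF_0$, and $\cF_0$-measurable quantities are treated as constants. If $\tau$ is a stopping time, then $u(\tau+\cdot)$ is again a dissipative solution on $\{\tau<\infty\}$. The results of these sections can therefore be applied one after another, and their probabilities multiply.

\section{Energy growth and dissipation estimates}\label{sec:dissipation}

We measure the part of the profile that is bound to break by
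\[
m=\int\bigl(q_--\abs{u}-1\bigr)_+.
\]

\begin{lem}[basic estimates]\label{lem:basic}
We have $\delta\le C(1+m+\abs{\bar u})$. For every bounded stopping time $\tau$ and every $t\ge1$,
\begin{equation}\label{eq:m}
\begin{aligned}
\Ex\int_0^\tau Em\,\d s&\le C\Bigl(1+E(0)+\Ex\int_0^\tau E\,\d s\Bigr),\\
\Ex\int_0^tm\,\d s&\le C\bigl(t+\log(1+E(0))\bigr).
\end{aligned}
\end{equation}
If $\lambda\ge1$ and $E\le2\lambda^2$ on $[0,\tau]$, then
\begin{equation}\label{eq:Qdelta}
\Ex\int_0^\tau Q\,\d s\le C\lambda\Bigl(1+\Ex\int_0^\tau\delta\,\d s\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Start from a point where $u=\bar u$. The function $u_+$ grows towards the left, and $u_-$ grows towards the right, at a rate of at most $q_-\le\abs{u}+1+(q_--\abs{u}-1)_+$. Gronwall's inequality gives $\norm{u}_{L^\infty}\le C(1+m+\abs{\bar u})$. The first claim follows, since $\delta\le m+2\pi(1+\norm{u}_{L^\infty})$.

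Next, extend $u$ periodically. An integration by parts shows that
\[
\begin{aligned}
(P\pm\pd_xP)(x)&=\int_0^\infty e^{-y}\bigl(u^2+\tfrac12q^2\bigr)(x\pm y)\,\d y\\
&=\frac12u(x)^2+\frac12\int_0^\infty e^{-y}(u\pm q)^2(x\pm y)\,\d y.
\end{aligned}
\]
As $\int(u\pm q)^2=E$, we obtain $2P-u^2-2\abs{\pd_xP}\ge e^{-2\pi}E$. This is the convolution estimate used in \cite{Bra}, with a gain due to periodicity. For $g=q^2-u^2$ it gives
\[
\cG g=-q(2P-u^2)+2u\,\pd_xP\ge e^{-2\pi}E\,q_-\qquad\text{on }\{q\le-\abs{u}\}.
\]
Fix a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[1,\infty)$, and put $S=\Phi(q_-^2-u^2)$. Then $0\le S\le q_-^2$ and $S_{qq}\ge0$. For $q\le0$,
\[
\cG S=q\bigl(\Phi(g)-g\Phi'(g)\bigr)+\Phi'(g)\,\cG g\ge e^{-2\pi}E\,\Phi'(g)\,q_-.
\]
Lemma \ref{lem:renorm} applies to $S-q_-^2$. Together with \eqref{eq:qminus} and \eqref{eq:E}, it shows that $\tilde E=1+E-\frac12\int S$ satisfies
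\[
\d\tilde E\le\bigl(\kappa E-\tfrac12e^{-2\pi}Em\bigr)\,\d t+O(E)\cdot\d W,\qquad 1+\tfrac12E\le\tilde E\le1+E.
\]
After localisation, this gives the first inequality in \eqref{eq:m}. The second follows in the same way from $\log\tilde E$, because $m\le\delta\le C\sqrt E$ implies $m\le Em/(1+E)+C$.

Finally, take $S=q-\lambda\arctan(q/\lambda)$. We have
\[
\abs{S}+q^2\abs{S''}\le2\abs{q},\qquad 0\le S'\le\abs{q}/\lambda,\qquad qS-\tfrac12q^2S'\ge\tfrac12q^2-\tfrac\pi2\lambda\abs{q}.
\]
Up to time $\tau$, $\norm{f}_{L^\infty}\le C\lambda^2$ and $\abs{\int S}\le C\lambda$. Hence $\d\int S\ge(\frac12Q-C\lambda\delta)\,\d t+O(\lambda)\cdot\d W$, which gives \eqref{eq:Qdelta}.
\end{proof}

\begin{lem}[large waves break]\label{lem:break}
There are constants $\eta_*,C_*>0$ with the following property. Suppose $E(0)=\lambda^2\ge1$ and $\abs{\bar u(0)}\le\eta_*\lambda$. Then there is a stopping time $\tau\le1$ such that, with probability at least $1-C_*/\lambda$,
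\[
E(\tau)\le\tfrac12\lambda^2\qquad\text{and}\qquad D(\tau)\ge\tfrac14\lambda^2.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time at which $E\notin(\lambda^2/2,2\lambda^2)$, or $\abs{\bar u}\ge2\eta_*\lambda$, or $t=1$. Since $E\le2Q+2\pi\bar u^2$, we have $Q\ge\lambda^2/8$ before $\tau$ if $\eta_*$ is small. By \eqref{eq:m}, $\Ex\int_0^\tau m\le C$. Then \eqref{eq:Qdelta} and the bound on $\delta$ give
\[
\lambda^2\,\Ex\tau\le C\lambda\bigl(1+\eta_*\lambda\,\Ex\tau\bigr),
\]
with $C$ independent of $\eta_*$. Fixing $\eta_*$ small, we get $\Ex\tau\le C/\lambda$.

It follows that $\Ex\abs{\bar u(\tau)-\bar u(0)}^2\le C\lambda$. At time $\tau$, the drift term of \eqref{eq:E} has mean at most $C\lambda$, and the martingale term has variance at most $C\lambda^3$. So, outside an event of probability $C/\lambda$, we have $\tau<1$, $\abs{\bar u(\tau)}<2\eta_*\lambda$ and $\abs{E(\tau)+D(\tau)-\lambda^2}\le\lambda^2/4$. The exit must then occur through $E(\tau)\le\lambda^2/2$.
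\end{proof}

\begin{lem}[polynomial energy bound]\label{lem:poly}
There is a constant $C_0$, depending on $E(0)$, such that
\[
\prob\Bigl(\sup_{[0,t]}E>\lambda^2\Bigr)\le C_0\,t^2\lambda^{-1/2},\qquad t,\lambda\ge1.
\]
\end{lem}

\begin{proof}
We may assume $E(0)<\lambda^2$. Let $\tau$ be the minimum of $t$ and the first time at which $E=\lambda^2$. Put $g(z)=(\lambda+z^2)^{1/2}$. Before $\tau$ we have $m\le C\lambda$, so $\delta^2\le C(g(\bar u)^2+\lambda m)$ and
\[
g''(\bar u)\,\d\langle\bar u\rangle\le C\lambda\,g(\bar u)^{-3}\delta^2\,\d s\le C\sqrt\lambda\,(1+m)\,\d s.
\]
It\^o's formula and \eqref{eq:m} give $\Ex\abs{\bar u(s\wedge\tau)}\le C_0\sqrt\lambda\,t$ for $s\le t$. Hence $\Ex\int_0^\tau\delta\le C_0\sqrt\lambda\,t^2$. By \eqref{eq:E} and \eqref{eq:Qdelta}, $\Ex E(\tau)\le C_0\lambda^{3/2}t^2$. Markov's inequality finishes the proof.
\end{proof}

In the absence of dissipation, on the other hand, $F$ would grow exponentially.

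\begin{lem}[injection of energy]\label{lem:inject}
There is a continuous martingale $M$, with $M(0)=0$ and $\langle M\rangle_t\le\kappa t$, such that for $t<\zeta$,
\[
\log F(t)+\int_0^t\frac{\d D}{F}\ge\log F(0)+\frac{\kappa t}{100}+M(t).
\]
\end{lem}

\begin{proof}
Since $F=E-2\pi\bar u^2$, equations \eqref{eq:E} and \eqref{eq:mean} give
\[
\d F=\Bigl[\kappa Q-\frac1{2\pi}\Bigl|\int\sigma'v\Bigr|^2\Bigr]\,\d t+\int\sigma'(v^2-q^2)\cdot\d W-\d D.
\]
At a jump, $\log F(s-)-\log F(s)\le(D(s)-D(s-))/F(s)$. The It\^o drift of $\log F$ is $F^{-1}\sum_{k\ge1}k^2a_k^2b_k$, where
\[
b_k=Q-2\pi\abs{\hat v_k}^2-\frac{\abs{\Xi_k}^2}{2F},\qquad \hat v_k=\frac1{2\pi}\int e^{-ikx}v,\qquad \Xi_k=\int e^{ikx}(v^2-q^2).
\]
It suffices to prove $b_k\ge F/100$.

Let $v_1$ be the projection of $v$ onto the span of $\cos x$ and $\sin x$, and define $\theta\in[0,1]$ by $\norm{v-v_1}_{H^1}^2=\theta F$. The quadratic form $\Xi_k$ comes from a bilinear form of norm at most one on $H^1$. On $v_1$ it vanishes unless $k=2$, and then it has modulus $\frac12\norm{v_1}_{H^1}^2$. For $k\ge2$ we therefore have
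\[
Q-2\pi\abs{\hat v_k}^2\ge\Bigl(\frac12+\frac\theta5\Bigr)F,\qquad \abs{\Xi_k}\le F\min\Bigl\{1,\frac{1+\theta}2+2\sqrt\theta\Bigr\}.
\]
The claim follows by considering $\theta\ge1/20$ and $\theta<1/20$ separately.

For $k=1$, the cross term between $v_1$ and $v-v_1$ has modulus $4\pi\abs{\hat v_1\hat v_2}\le F\sqrt{\theta(1-\theta)/10}$. By the Cauchy--Schwarz inequality, $\abs{\Xi_1}^2\le\frac{11}{10}\theta F^2$. Since $Q-2\pi\abs{\hat v_1}^2\ge(\frac{1-\theta}4+\frac{4\theta}5)F$, we get $b_1\ge F/4$.
\end{proof}

\section{Survival of collisions}\label{sec:survival}

The inequality $Q_-\gg\delta$ signals that steep fronts are about to collapse. The next result says that the solution emerges from this regime with a probability that does not depend on how imminent the collapse is.

\begin{prop}[survival]\label{prop:survival}
Given $A,M\ge1$, there are $L,p>0$ with the following property. If $u(0)$ is nonconstant and $E(0)\le A$, then there is a stopping time $\tau\le1$ such that, with probability at least $p$, we have $\tau<\zeta$, $\delta(\tau)\le\delta(0)$, $E(\tau)\le2A$, and
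\begin{equation}\label{eq:good}
Q_+(\tau)\ge M\delta(\tau)^2\qquad\text{or}\qquad Q_-(\tau)\le L\delta(\tau).
\end{equation}
\end{prop}

\begin{proof}
We shall choose a small $s\in(0,1)$, and then a large $L$. Constants $C$ depend on $A$ and $M$, but not on $s$ or $L$. Let $\tau$ be the first time at which $t=s$, or $E\ge2A$, or one of the inequalities \eqref{eq:good} holds. Then $\tau\le\zeta$. Set
\[
\cN=\{\tau=s\}\cup\{\delta(\tau)=0\},\qquad I=\int_0^\tau\delta^2\,\d t.
\]
We will show that $\cN$ cannot have probability close to one.

\medskip
\noindent\textit{1. Decay of $\delta$.}
Before $\tau$ we have $\abs{\bar u}+\delta+Q\le C$ and $Q\ge L\delta$. For large $L$, \eqref{eq:f} gives the pointwise bounds
\begin{equation}\label{eq:fneg}
C^{-1}Q\le-f\le CQ.
\end{equation}
The set $\{q>0\}$ has measure at least $\delta^2/Q_+\ge1/M$. By \eqref{eq:mean},
\[
\frac{\d\delta}{\d t}\le\frac12M\delta^2-\frac QC\le-\frac{L\delta}{C}
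\]
for large $L$. Thus $\delta$ decreases. If $\tau=s$, then $\delta(\tau)^2\le e^{-Ls/C}\delta(s/2)^2\le2s^{-1}e^{-Ls/C}I$. Given $s$, we can therefore fix $L$ such that
\begin{equation}\label{eq:small1}
\delta(\tau)+\int_0^\tau\delta\,\d t\le2\sqrt{sI}\qquad\text{on }\cN.
\end{equation}

\medskip
\noindent\textit{2. The size of $I$ is known in advance.}
Write $z=q_-(x)$ and $z'=q_-(x')$, and define
\[
\mu=\int\chi_-,\qquad \omega=\int\frac{z}{1+z},\qquad H=\iint k(z,z')\,\d x\,\d x',\qquad k=\frac{zz'}{1+z+z'}.
\]
Note that $\omega\le\delta$, $H\le\delta\omega$ and $H(0)>0$. Apply \eqref{eq:renorm} to $S=z/(1+z)$. We have
\[
\cG S+\tfrac\kappa2q^2S_{qq}\ge-Cz-f\chi_-(1+z)^{-2},\qquad 0\le S-qS_q\le S,
\]
and $\int\chi_-(1+z)^{-2}\ge\mu-2\omega$. Using \eqref{eq:fneg}, we obtain before time $\tau$
\begin{equation}\label{eq:omega}
\d\omega\ge\bigl(C^{-1}Q\mu-C\delta\bigr)\,\d t+\omega\,\d M_1,\qquad \d\langle M_1\rangle\le C\,\d t.
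\end{equation}

To differentiate $H$, write $H=\int_0^\infty e^{-r}\bigl(\int ze^{-rz}\bigr)^2\,\d r$. Apply \eqref{eq:renorm} to $ze^{-rz}$, for which the drift and diffusion coefficients are bounded uniformly in $r$. Then use It\^o's formula for the square and the stochastic Fubini theorem. Since $\abs{z^iz'^j\pd_z^i\pd_{z'}^jk}\le Ck$ for $i+j\le2$, the result is $\d H=b\,\d t+H\,\d M_2$, with $\d\langle M_2\rangle\le C\,\d t$ and
\[
b=\iint\Bigl[-(z+z')k+\tfrac12\bigl(z^2\pd_zk+z'^2\pd_{z'}k\bigr)\Bigr]-2\iint(f\chi_-)(x)\,\pd_zk+O(H).
\]
The bracket equals
\[
k-zz'+\frac{zz'(z+z'+2zz')}{2(1+z+z')^2},
\]
which lies between $k-zz'$ and $k-\frac34zz'$. Also $0\le\pd_zk\le z'/(1+z')$. Hence
\begin{equation}\label{eq:b}
-\delta^2-CH\le b\le-\tfrac34\delta^2+C(H+Q\mu\omega).
\end{equation}

Let $\mathcal E_1,\mathcal E_2$ be the stochastic exponentials of $M_1,M_2$. Let $\cN_1$ be the part of $\cN$ on which both stay in $[\frac12,2]$ up to time $\tau$. By Doob's inequality, $\prob(\cN\setminus\cN_1)\le Cs$. Dividing by these exponentials removes the martingale terms. Integrating the inequality for $\omega/\mathcal E_1$ from $t$ to $\tau$ and using \eqref{eq:small1}, we find
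\begin{equation}\label{eq:small2}
\sup_{[0,\tau]}\omega+\int_0^\tau Q\mu\,\d t\le C\sqrt{sI}\qquad\text{on }\cN_1.
\end{equation}
Consequently $H(\tau)+\int_0^\tau(H+Q\mu\omega)\,\d t\le CsI$ on $\cN_1$. Now $H(0)=H(\tau)/\mathcal E_2(\tau)-\int_0^\tau b/\mathcal E_2\,\d t$, so \eqref{eq:b} gives, for small $s$,
\begin{equation}\label{eq:predict}
\tfrac13H(0)\le I\le3H(0)\qquad\text{on }\cN_1.
\end{equation}

\medskip
\noindent\textit{3. A quantity that ignores the collapse.}
For $\varphi\in C^\infty(\T)$, set
\[
X_\varphi=\int\varphi\,q_+-\int(K*\varphi)\,q_-.
\]
By \eqref{eq:mass}, $\d X_\varphi=b_\varphi\,\d t+g_\varphi\cdot\d W$, where
\begin{align*}
g_\varphi&=\int\sigma\bigl(\varphi'q_+-(K*\varphi')q_-\bigr),\\
b_\varphi&=O(\delta)+\int\varphi f+\frac12\int\bigl(\varphi q_+^2+(K*\varphi)q_-^2\bigr)+\int(K*\varphi-\varphi)f\chi_-.
\end{align*}
By \eqref{eq:f}, $\int\varphi f=O(\delta)-\frac12\int(K*\varphi)q^2$. The terms in $q_-^2$ therefore cancel. As $Q_+\le M\delta^2$, we are left with
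\begin{equation}\label{eq:X}
\abs{b_\varphi}\le C(\delta+Q\mu),\qquad \abs{g_\varphi}\le C\delta.
\end{equation}

We use two test functions, $\varphi_1=\cos nx$ and $\varphi_2=\sigma_{-n}\varphi_1'$. The component of $g_{\varphi_1}$ with index $-n$ is $X_{\varphi_2}+\int Gq_-$, where
\[
G=K*(\sigma_{-n}\varphi_1')-\sigma_{-n}K*\varphi_1'=-\frac{a_nn^3}{2(1+n^2)}\Bigl(1+\frac{3\cos2nx}{1+4n^2}\Bigr).
\]
The function $G$ is strictly negative. Hence
\begin{equation}\label{eq:nondeg}
\abs{g_{\varphi_1}}\ge C^{-1}\delta-\abs{X_{\varphi_2}}.
\end{equation}

\medskip
\noindent\textit{4. Conclusion.}
Let $\tau'$ be the minimum of $\tau$ and the first time at which $\int_0^t\delta^2=4H(0)$. Set
\[
Y_i(t)=H(0)^{-1/2}\int_0^{t\wedge\tau'}g_{\varphi_i}\cdot\d W,\qquad i=1,2.
\]
These martingales have quadratic variation at most $C$. On $\cN_1$ we have $\tau'=\tau$, and \eqref{eq:small1}, \eqref{eq:small2}, \eqref{eq:predict}, \eqref{eq:X} give
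\begin{equation}\label{eq:pinned}
\bigl|H(0)^{-1/2}X_{\varphi_i}(t)+Y_i(\tau)-Y_i(t)\bigr|\le C\sqrt s,\qquad 0\le t\le\tau.
\end{equation}
Let $\cN_2=\cN_1\cap\{\sup\abs{Y_2}\le s^{-1/4}\}$, so that $\prob(\cN\setminus\cN_2)\le C\sqrt s$. On $\cN_2$, \eqref{eq:pinned} implies $\int_0^\tau X_{\varphi_2}^2\,\d t\le C\sqrt s\,H(0)$. For small $s$, \eqref{eq:nondeg} and \eqref{eq:predict} then give $\langle Y_1\rangle_\tau\ge1/C$ on $\cN_2$.

Put $\xi=Y_1(\tau)$ and $p_0=1-\prob(\cN_2)$. Then
\[
\Ex\xi=0,\qquad \Ex\xi^2\ge(1-p_0)/C,\qquad \Ex\xi^4\le C.
\]
On the other hand, \eqref{eq:pinned} with $t=0$ shows that on $\cN_2$ the variable $\xi$ lies within $C\sqrt s$ of a constant. If $\xi'$ is an independent copy of $\xi$, the Cauchy--Schwarz inequality gives
\[
2\,\Ex\xi^2=\Ex(\xi-\xi')^2\le Cs+C\sqrt{p_0}.
\]
Thus $p_0\ge2p$ for all small $s$, with $p>0$ independent of $s$.

Finally, \eqref{eq:E} gives $\prob(E(\tau)\ge2A)\le Cs$. For small $s$, the event $\{E(\tau)<2A\}\setminus\cN$ has probability at least $2p-C\sqrt s\ge p$. On this event $\tau<\zeta$, and \eqref{eq:good} holds by right-continuity.
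\end{proof}

\section{Instability of the constant states}\label{sec:instability}

\subsection{Compression of positive slopes}
Under the single noise function $\sigma_{-n}$, the integrals $\int(1\pm\cos nx)q^2$ evolve as geometric Brownian motions with opposite signs. We exploit this by adding a drift to $W^{-n}$.

\begin{lem}[compression]\label{lem:kick}
Given $R,A\ge1$ and $\Gamma\ge e$, there are $t_1,p>0$ with the following property. Suppose that $\abs{\bar u(0)}\le R$ and that $\Delta=\delta(0)+Q(0)$ satisfies $0<\Delta^2\le AQ_+(0)$. Then, for one of the functions $\psi=1\pm\cos nx$, with probability at least $p$ we have $t_1<\zeta$ and, at time $t_1$,
\begin{gather*}
\delta\le2\Delta,\qquad \abs{\bar u-\bar u(0)}\le3\Delta\log\Gamma,\\
Q_+\ge\tfrac14\Gamma Q_+(0),\qquad Q\le2\Gamma Q(0),\qquad \int(2-\psi)q^2\le3Q(0)/\Gamma.
\end{gather*}
\end{lem}

\begin{proof}
Choose the sign so that $\int\psi q_+^2\ge Q_+$ at $t=0$, and put $\psi^*=2-\psi$. A computation gives
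\[
\psi'\sigma_{-n}-\psi\sigma_{-n}'=\mp na_n\psi,\qquad (\psi^*)'\sigma_{-n}-\psi^*\sigma_{-n}'=\pm na_n\psi^*.
\]
Let $\Lambda$ be large and $t_1=\Lambda^{-1}\log\Gamma$. Let $\mathbb Q$ be the Girsanov measure under which $W^{-n}$ has drift $\mp\Lambda/(na_n)$ on $[0,t_1]$, and let $\tilde W$ be the corresponding $\mathbb Q$-Wiener process. Let $\tau$ be the first time at which $t=t_1$ or one of
\[
\delta\ge2\Delta,\qquad \abs{\bar u-\bar u(0)}\ge3\Delta\log\Gamma,\qquad Q\ge3\Gamma Q(0),\qquad Q_+\ge3\Gamma Q_+(0)
\]
holds. Constants below depend on $R,A,\Gamma$, but not on $\Lambda$.

The hypothesis implies $\Delta\le A$. So, before $\tau$, we have $\norm{u}_{L^\infty}\le C$, $\norm{f}_{L^\infty}\le C\Delta$ and $\int\abs{fq}\le C\Delta^2\le CQ_+(0)$. By \eqref{eq:qplus},
\[
\d\Bigl(e^{-\Lambda t}\int\psi q_+^2\Bigr)=O\bigl(Q_+(0)\bigr)\,\d t+O\bigl(Q_+(0)\bigr)\cdot\d\tilde W,
\]
and the same holds for $e^{\Lambda t}\int\psi^*q_+^2$. By \eqref{eq:qminus}, the corresponding upper bounds hold with $q^2$ and $Q(0)$ in place of $q_+^2$ and $Q_+(0)$. By \eqref{eq:mean}, $\abs{\d\delta/\d t}\le C\Delta$, while $\bar u$ has drift at most $2\Lambda\Delta$ in modulus and diffusion coefficient $O(\Delta)$.

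Since $t_1\to0$ as $\Lambda\to\infty$, Doob's inequality allows us to fix $\Lambda$ so that the following hold on $[0,\tau]$, on an event $G$ with $\mathbb Q(G)\ge1/2$:
\begin{gather*}
\tfrac12Q_+(0)\le e^{-\Lambda t}\int\psi q_+^2\le\tfrac52Q_+(0),\qquad e^{\Lambda t}\int\psi^*q_+^2\le3Q_+(0),\\
e^{-\Lambda t}\int\psi q^2\le\tfrac52Q(0),\qquad e^{\Lambda t}\int\psi^*q^2\le3Q(0),\\
\delta<2\Delta,\qquad \abs{\bar u-\bar u(0)}<3\Delta\log\Gamma.
\end{gather*}
As $\psi+\psi^*=2$, on $G$ we have $\tau=t_1$ and all the stated conclusions. Finally, the Cauchy--Schwarz inequality gives $\prob(G)\ge\mathbb Q(G)^2\exp\bigl(-\Lambda^2t_1/(na_n)^2\bigr)$.
\end{proof}

\subsection{Growth of concentrated slopes}
The next lemma contains no restriction on $Q_-$. The solution may break many times while it grows.

\begin{lem}[growth]\label{lem:growth}
Given $R\ge1$, there are $M\ge1$ and $\eps_1>0$ with the following property. Suppose that $\eps_0\le\eps_1$, $\abs{\bar u(0)}\le R$ and $0<M\delta(0)^2\le Q_+(0)<\eps_0$. Then there is a stopping time $\tau$ such that, with probability at least $1/2$,
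\[
\tau<\zeta,\qquad Q_+(\tau)=\eps_0,\qquad E(\tau)\le4\bigl(E(0)+1\bigr).
\]
\end{lem}

\begin{proof}
We work before time $\zeta$ and while $\abs{\bar u}\le R+1$. Constants may depend on $R$.

\medskip
\noindent\textit{1. A slowly growing majorant of $\delta$.}
For small $\eta>0$, define $\Psi$ on $[0,\infty)$ by
\[
\Psi(0)=0,\qquad \Psi'(z)=\min\bigl\{1,\bigl(1+\eta\log(z/\eta)\bigr)_+\bigr\}.
\]
With $\ell=\eta e^{-1/\eta}$, we have
\[
(z-\eta)_+\le\Psi\le z,\qquad 0\le z\Psi''\le\eta,\qquad 0\le z\Psi'-\Psi\le\eta z,\qquad \Psi'\le z/\ell.
\]
Suppose $\delta\le\eta\ell$. Then $\norm{f}_{L^\infty}\le C(Q+\delta)$. From \eqref{eq:renorm}, \eqref{eq:v}, \eqref{eq:mean} and \eqref{eq:qplus} we obtain, with constants independent of $\eta$,
\begin{align*}
\d\int\Psi(q_-)&\le\bigl[-\tfrac12Q_-+C\eta(Q+\delta)\bigr]\,\d t+O(\eta\delta)\cdot\d W,\\
\d\norm{v}_{L^2}&\le CQ\,\d t+O(\norm{v}_{L^2})\cdot\d W,\\
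\d\delta&\le\bigl[\tfrac12Q_++C\norm{v}_{L^2}\bigr]\,\d t,\\
\d Q_+&\le\bigl[\kappa Q_++C\eta(Q+\delta)\bigr]\,\d t+O(Q_+)\cdot\d W.
\end{align*}
In the second line we used $\int v\,\pd_xK*v=0$, which removes the part of the pressure that is linear in $v$. In the third line we used $f\le u^2-K*u^2$. Set
\[
Z=\norm{v}_{L^2}+C_1\int\Psi(q_-)+\sqrt\eta\,\delta+Q_+.
\]
If $C_1$ is large and $\eta$ is small, then $\d Z\le[-Q_-+CQ_++C\sqrt\eta\,Z]\,\d t+O(Z)\cdot\d W$. We fix $\eta$ so small that
\begin{equation}\label{eq:Z}
\d\log Z\le\Bigl[\frac\kappa{20}-\frac{Q_-}Z+C\frac{Q_+}Z\Bigr]\,\d t+O(1)\cdot\d W.
\end{equation}
From now on constants may depend on $\eta$. Note that $\delta\le CZ$ and $Z\le C\delta+Q_+$.

\medskip
\noindent\textit{2. A Lyapunov function.}
Put $Y=\sqrt{Q_+}$ and $\rho=Z/Y$, so that $Y\le\rho$ and $\delta\le C\rho Y$. Suppose $\rho\le\gamma$, where $\gamma\in(0,1)$ is small. Then $\delta\le\eta\ell$, as required above. Since $\abs{\int\sigma'q_+^2}^2\le\kappa Q_+^2$, equation \eqref{eq:qplus} gives
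\[
\d\log Y\ge\Bigl[\frac\kappa4-C\frac{(Q+\delta)\delta}{Y^2}\Bigr]\,\d t+O(1)\cdot\d W.
\]
Here $(Q+\delta)\delta/Y^2\le C\rho^2(1+Q_-/Z)$. Hence, for small $\gamma$,
\begin{equation}\label{eq:Y}
\d\log Y\ge\Bigl[\frac\kappa5-C\rho^2\frac{Q_-}Z\Bigr]\,\d t+O(1)\cdot\d W.
\end{equation}

Subtract \eqref{eq:Y} from \eqref{eq:Z}, and note that $Q_+/Z=Y/\rho$. If $\theta\in(0,1)$ is small, independently of $\gamma$, the It\^o correction for $\rho^\theta$ can be absorbed. Using $Y\le\rho$, we find, up to local martingale terms,
\begin{align*}
\d\rho^\theta&\le\theta\Bigl[-\frac\kappa{10}\rho^\theta-\frac12\rho^\theta\frac{Q_-}Z+CY^\theta\Bigr]\,\d t,\\
\d Y^\theta&\ge\theta\Bigl[\frac\kappa5Y^\theta-C\gamma^2\rho^\theta\frac{Q_-}Z\Bigr]\,\d t.
\end{align*}
Choose $C_2$ large and then fix $\gamma$ small. Up to a local martingale,
\begin{equation}\label{eq:lyap}
\d\bigl(\rho^\theta-C_2Y^\theta\bigr)\le-\theta\rho^\theta\Bigl[\frac\kappa{10}+\frac{Q_-}{4Z}\Bigr]\,\d t.
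\end{equation}

\medskip
\noindent\textit{3. Conclusion.}
We have $\rho(0)\le CM^{-1/2}+\sqrt{\eps_1}$. Thus $h=\rho(0)^\theta+C_2\eps_1^{\theta/2}$ is as small as we wish if $M$ is large and $\eps_1$ is small. Let $\tau$ be the minimum of $\zeta$ and the first time at which $Q_+=\eps_0$, $\rho=\gamma$ or $\abs{\bar u}=R+1$. Localising \eqref{eq:lyap} and using Fatou's lemma, we obtain
\begin{equation}\label{eq:h}
\prob\bigl(\tau<\zeta,\ \rho(\tau)=\gamma\bigr)\le Ch,\qquad \Ex\int_0^\tau\rho^\theta\Bigl(1+\frac{Q_-}Z\Bigr)\,\d t\le Ch.
\end{equation}
In particular, $\int_0^\tau\rho^2Q_-/Z\,\d t<\infty$ almost surely. By \eqref{eq:Y}, $\log Y(t)$ is bounded below on $[0,\tau)$ by $\kappa t/5$, plus a martingale with quadratic variation at most $Ct$, minus a finite random constant. Since $Y^2\le\eps_0$ there, it follows that $\tau<\infty$ and $Y(\tau)>0$. So $\tau<\zeta$.

Before $\tau$ we have $Z\le\rho^2\le\rho^\theta$. Therefore \eqref{eq:h} gives $\Ex\int_0^\tau Q\,\d t\le Ch$. By \eqref{eq:mean} and \eqref{eq:E}, $\Ex\langle\bar u\rangle_\tau\le Ch$ and $\Ex E(\tau)\le E(0)+Ch$. For small $h$, the exit occurs through $Q_+=\eps_0$ with probability at least $3/4$. Markov's inequality for $E(\tau)$ completes the proof.
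\end{proof}

\subsection{Escape from the constants}
We now combine the three stages.

\begin{prop}[instability]\label{prop:instability}
For every $A\ge1$ there is a constant $C_A$, and for every $\Gamma\ge e$ a number $p=p(A,\Gamma)>0$, with the following property. If $u(0)$ is nonconstant and $E(0)\le A$, then there is a stopping time $\tau$ such that, with probability at least $p$, we have $\tau<\zeta$ and, at time $\tau$,
\begin{equation}\label{eq:target}
\begin{gathered}
\delta\le C_A,\qquad \abs{\bar u}\le C_A\log\Gamma,\qquad \Gamma/C_A\le Q_+\le Q\le C_A\Gamma,\\
\int(1\mp\cos nx)\,q^2\le C_A\quad\text{for one choice of the sign.}
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $R=\sqrt A+1$. Take $M,\eps_1$ from Lemma \ref{lem:growth}, and then $L$ from Proposition \ref{prop:survival}. Put $A_1=2\pi(1+L+M)^2$ and $\Gamma_1=16MA_1$. Fix $\eps_0\le\min\{\eps_1,1/(2\pi)\}$ so small that $3\sqrt{A_1\eps_0}\log\Gamma_1\le1$.

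We claim that, with probability bounded below, the solution reaches before time $\zeta$ a state with $Q_+\ge\eps_0$ and $E\le A'$, where $A'$ depends only on $A$. We stop as soon as one of the following steps produces such a state.

First apply Proposition \ref{prop:survival}. It leads to a nonconstant state with $E\le2A$, and hence $\abs{\bar u}\le\sqrt A$, that satisfies \eqref{eq:good}. We may assume $Q_+<\eps_0$, so that $\delta\le1$.

If $Q_+<M\delta^2$ in this state, then $Q_-\le L\delta$. Hence $\Delta=\delta+Q\le(1+L+M)\delta$ and $\Delta^2\le A_1Q_+$. Lemma \ref{lem:kick}, with $\Gamma_1$ in place of $\Gamma$, leads to a nonconstant state with bounded energy, $\abs{\bar u}\le R$, and
\[
Q_+\ge\frac{\Gamma_1\Delta^2}{4A_1}=M(2\Delta)^2\ge M\delta^2.
\]
In either case Lemma \ref{lem:growth} now applies, and the claim follows.

A state with $Q_+\ge\eps_0$ and $E\le A'$ satisfies the hypotheses of Lemma \ref{lem:kick}, with parameters that depend only on $A$. One more application of that lemma, with the given $\Gamma$, yields \eqref{eq:target}.
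\end{proof}

Concentrated energy produces a pressure gradient, which in turn sets the mean in motion.

\begin{lem}[motion of the mean]\label{lem:meanmoves}
For every $A\ge1$ there are $\eta,p>0$ such that $\prob\bigl(\langle\bar u\rangle_\infty\ge\eta\bigr)\ge p$ whenever $u(0)$ is nonconstant and $E(0)\le A$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:instability}, we may restart from a state that satisfies \eqref{eq:target}, with $\Gamma$ large. Constants depend on $A$, but not on $\Gamma$. Let $\tau$ be the first time at which $t=1/\Gamma$, $Q\ge2C_A\Gamma$ or $\abs{\bar u}\ge2C_A\log\Gamma$. Before $\tau$ we have $\norm{f}_{L^\infty}\le C\Gamma$ and $\d\delta/\d t\le C\Gamma$. Hence $\delta\le C$ and $\norm{u}_{L^\infty}\le C\log\Gamma$.

Apart from dissipation, which affects only $q_-$, the processes $Q$, $Q_+$ and $\int(1\mp\cos nx)q^2$ have drift $O(\Gamma\log\Gamma)$ and diffusion coefficient $O(\Gamma)$. The mean has diffusion coefficient $O(1)$. Thus, with probability tending to one as $\Gamma\to\infty$, we have $\tau=1/\Gamma$ and, throughout $[0,\tau]$,
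\[
\pm\int q^2\cos nx\ge Q_+-\int(1\mp\cos nx)q^2\ge\frac{\Gamma}{2C_A}-\Gamma^{3/4}\ge\frac\Gamma C.
\]
By \eqref{eq:weak}, the process $X=\pm\int u\sin nx$ satisfies
\[
\d X=\Bigl[\pm\frac{n}{2(1+n^2)}\int q^2\cos nx+O(\log^2\Gamma)\Bigr]\,\d t+O(1)\cdot\d W.
\]
We can therefore fix $\Gamma$ so that, with probability at least $1/2$,
\[
X\Bigl(t+\frac1{2\Gamma}\Bigr)-X(t)\ge\frac1C\qquad\text{for all }0\le t\le\frac1{2\Gamma}.
\]
On this event $\int_0^{1/\Gamma}X^2\,\d t\ge1/(C\Gamma)$. By \eqref{eq:mean}, $\d\langle\bar u\rangle\ge(na_n/2\pi)^2X^2\,\d t$, and the lemma follows.
\end{proof}

\section{Long-time behaviour}\label{sec:proof}

We use the following consequence of L\'evy's zero--one law. Let $\tau_j$ be an increasing sequence of stopping times, and let $G$ be an event in the $\sigma$-algebra generated by all the $\cF_{\tau_j}$. Then, for any $p>0$,
\begin{equation}\label{eq:levy}
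\prob(G\mid\cF_{\tau_j})\le1-p\ \text{ on $G$ for all large $j$}\quad\Longrightarrow\quad\prob(G)=0.
\end{equation}
If $\tau_j\ge j$, this applies to every $G\in\cF_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We divide the proof into five steps.

\medskip
\noindent\textit{1. No extinction.}
Let $\tau_j$ be the first time at which $\delta\le1/j$. Then $\tau_j\uparrow\zeta$, and $\tau_j<\zeta$ on $\{\zeta<\infty\}$. The process $Q_+$ is continuous and vanishes at $\zeta$. Hence $\{\zeta<\infty\}$ is the union, over integers $A$ and $i$, of the events
\[
G=\bigl\{\zeta<\infty,\ E\le A\text{ on }[0,\zeta),\ Q_+<1\text{ on }[\tau_i,\zeta)\bigr\}.
\]
These events are determined by the path before time $\zeta$. For $j\ge i$, apply Proposition \ref{prop:instability} at time $\tau_j$, with a fixed $\Gamma\ge C_A$. It gives $\prob(G\mid\cF_{\tau_j})\le1-p$ on $G$. By \eqref{eq:levy}, $\zeta=\infty$ almost surely. This proves (i).

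\medskip
\noindent\textit{2. If $\bar u$ is bounded, then $\liminf_{t\to\infty}E(t)<\infty$.}
Fix integers $R$ and $T$, set $\lambda_0=\max\{1,R/\eta_*,8C_*\}$, and let
\[
G=\bigl\{\abs{\bar u(t)}\le R\text{ and }E(t)\ge\lambda_0^2\text{ for all }t\ge T\bigr\}.
\]
Starting at a time $j\ge T$, apply Lemma \ref{lem:break} repeatedly, for as long as its conclusion has held at each step and the current state satisfies $\abs{\bar u}\le R$ and $E\ge\lambda_0^2$. The successive values $\lambda_i$ of $\sqrt E$ satisfy $\lambda_0\le\lambda_{i+1}\le\lambda_i/\sqrt2$. The probability that some step fails is therefore at most
\[
\Ex\sum_i\frac{C_*}{\lambda_i}\le\frac{4C_*}{\lambda_0}\le\frac12.
\]
If no step fails, the procedure ends with $\abs{\bar u}>R$ or $E<\lambda_0^2$. Thus $\prob(G\mid\cF_j)\le1/2$, and $\prob(G)=0$ by \eqref{eq:levy}.

\medskip
\noindent\textit{3. Oscillation of the mean.}
The process $\bar u$ is a continuous local martingale. Almost surely, either it converges and $\langle\bar u\rangle_\infty<\infty$, or (ii) holds \cite[Chapter V, Section 1]{RY}. By Step 2, the first alternative is covered, up to a null set, by the events
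\[
G=\Bigl\{\liminf_{t\to\infty}E(t)<A,\ \langle\bar u\rangle_\infty-\langle\bar u\rangle_T<\eta(A)\Bigr\},
\]
where $A,T$ are integers and $\eta(A)$ is taken from Lemma \ref{lem:meanmoves}. Let $\tau_j$ be the first time after $j$ at which $E\le A$. It is finite on $G$, and $u(\tau_j)$ is nonconstant by (i). For $j\ge T$, Lemma \ref{lem:meanmoves} gives $\prob(G\mid\cF_{\tau_j})\le1-p$ on $G$. Hence $\prob(G)=0$, which proves (ii).

\medskip
\noindent\textit{4. Unbounded dissipation.}
Fix integers $N,T\geq 1$, and let
\[
G=\bigl\{D(t+1)-D(t)<N\text{ for all }t\ge T\bigr\}.
\]
Let $\tau_j$ be the first zero of $\bar u$ after time $j\ge T$. It is finite by (ii). Set $A=\max\{4N,4C_*^2\}$.

If $E(\tau_j)\ge A$, then Lemma \ref{lem:break} shows that, with conditional probability at least $1/2$, the process $D$ increases by at least $N$ within unit time. If $E(\tau_j)<A$, we first apply Proposition \ref{prop:instability}, with $\Gamma$ so large that
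\[
\Gamma/C_A\ge A,\qquad C_A\log\Gamma\le\eta_*\sqrt{\Gamma/C_A}.
\]
Lemma \ref{lem:break} applies to the resulting state and gives the same increase. In both cases $\prob(G\mid\cF_{\tau_j})\le1-p/2$. Thus $\prob(G)=0$, which proves (iii).

\medskip
\noindent\textit{5. Rates.}
Use Lemma \ref{lem:poly} with $t=2^j$ and $\lambda=t^5$. The Borel--Cantelli lemma gives $F(t)\le E(t)=O(t^{10})$ almost surely. The martingale in Lemma \ref{lem:inject} satisfies $M(t)/t\to0$, so (iv) follows from that lemma and (i).

Finally, the exponential martingale inequality gives
\[
\prob\bigl(M(t)\le-\kappa t/200\bigr)\le e^{-\kappa t/80000}.
\]
If $D(t)=0$ and $M(t)>-\kappa t/200$, then $E(t)>F(0)e^{\kappa t/200}$ by Lemma \ref{lem:inject}. By Lemma \ref{lem:poly}, for large $t$ this has probability at most $Ct^2e^{-\kappa t/800}$. The last assertion of the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
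By Proposition \ref{prop:existence}, the classical solution coincides on $[0,T^*)$ with a dissipative solution. On $\{T^*>t\}$ its slope is bounded up to time $t$, so $D(t)=0$ by Lemma \ref{lem:D}. Now apply Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Construction of dissipative solutions}\label{sec:existence}

The existence theorem of \cite{GHKP} is stated for one Wiener process. For completeness we prove Proposition \ref{prop:existence} directly. We remove the noise by its flow, in the spirit of \cite{ABD}, and then adapt the Lagrangian construction of \cite{BC,HR}.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $\phi_t$ be the flow of $\d\phi=\sigma(\phi)\cdot\d W$. By \eqref{eq:kappa}, the It\^o and Stratonovich forms agree. Almost surely, the $\phi_t$ are smooth increasing diffeomorphisms of $\R$ that commute with translation by $2\pi$, and all their spatial derivatives are jointly continuous \cite[Section 4.6]{Kunita}. Put $J=\pd_z\phi_t(z)>0$.

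\medskip
\noindent\textit{1. The Lagrangian system.}
For a fixed path, we seek functions $Z-\xi$, $U$, $\alpha$, $\beta$ that are periodic in the label $\xi$ and solve
\begin{equation}\label{eq:lag}
\dot Z=\frac UJ,\qquad \dot U=-\cQ,\qquad \dot\alpha=\frac\beta J-g\alpha,\qquad \dot\beta=\frac12J(U^2-\cP)\alpha+g\beta.
\end{equation}
The initial values are $Z=\xi$, $U=u_0$, $\alpha=1$ and $\beta=u_0'/2$. Here $J$ and its derivatives are evaluated at $(t,Z)$, and $g=U\pd_zJ/(2J^2)$. From the first zero of $\alpha(\cdot,\xi)$ onwards, we set $\alpha=\beta=0$. Just before such a zero, $\beta$ is negative, because $(\alpha,\beta)$ solves a linear system. With $y=\phi_t(Z)$ and $e=U^2J\alpha^2+2\beta^2/J$, the nonlocal terms are
\begin{equation}\label{eq:PQ}
(\cP,\cQ)(\xi)=\frac1{2\sinh\pi}\int_{\xi-2\pi}^{\xi}(\cosh,\sinh)\bigl(y(\xi)-y(\xi')-\pi\bigr)\,e(\xi')\,\d\xi'.
\end{equation}

\medskip
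\noindent\textit{2. Local solvability.}
Start at a time $t_0$ from data with $\alpha\ge0$, with $\beta=0$ where $\alpha=0$, with $r=\alpha+\abs{\beta}\in L^2$, and with $Z,U$ absolutely continuous and
\begin{equation}\label{eq:consistent}
\pd_\xi Z=\alpha^2,\qquad \pd_\xi U=2\alpha\beta.
\end{equation}
Constants depend on $\sup\abs{U(t_0)}$, on $\norm{r}_{L^2}$, and on bounds for the flow over a compact time interval.

Given $(\cP,\cQ)\in L^1(t_0,t_0+T;C(\T))^2$, bounded pointwise by $N$, solve \eqref{eq:lag} for each $\xi$ and define a new pair by \eqref{eq:PQ}. For suitable $N$ and small $T$, the new pair obeys the same bound, and $(\alpha,\beta)$ moves by at most $CTr$ until $\alpha$ vanishes.

Consider two inputs at distance $\eps$ in $L^1_tL^\infty_\xi$, and continue both solutions of \eqref{eq:lag} through the zeros of $\alpha$. The differences of $U$, $Z$, $\beta$, $\alpha$ are bounded by $\eps$, $CT\eps$, $C\eps r$, $CT\eps r$, respectively. If one of the two functions $\alpha$ vanishes in the time interval, then $\alpha(t_0)\le CTr$ and $\beta(t_0)\le-r/2$. In that case $\dot\alpha\le-r/C$ for both solutions. Their vanishing times, truncated at $t_0+T$, therefore differ by at most $CT\eps$. It follows that the two functions $e$ differ by at most $CT\eps r^2$ in $L^1_t$. So the map has Lipschitz constant $CT$ and is a contraction for small $T$.

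For the fixed point, \eqref{eq:PQ} shows that the increment of $\cQ$ over $[\xi_1,\xi_2]$ is at most $C\abs{Z(\xi_2)-Z(\xi_1)}+C\int_{\xi_1}^{\xi_2}r^2$. By Gronwall's inequality, $Z$ and $U$ remain absolutely continuous in $\xi$. Moreover,
\[
\pd_\xi\cP=\cQ\,\pd_\xi y,\qquad \pd_\xi\cQ=\cP\,\pd_\xi y-e.
\]
The defects $d_1=\pd_\xi Z-\alpha^2$ and $d_2=\pd_\xi U-2\alpha\beta$ are continuous in time, also where $\alpha$ vanishes. They satisfy $\dot d_1=d_2/J-2gd_1$ and $\dot d_2=-\cP Jd_1$. Hence \eqref{eq:consistent} is preserved. We obtain a unique maximal solution. It depends only on the past of the flow and is therefore adapted.

\medskip
\noindent\textit{3. Return to Eulerian variables.}
The map $y$ is nondecreasing in $\xi$, and $U$ is constant on every interval on which $y$ is constant. So $u(t,y)=U$ defines a jointly continuous function $u$. Put $h=4\beta^2/J$. Changing variables, we find that $u(t)\in H^1(\T)$ and
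\[
q(y)\,\pd_\xi y=\pd_\xi U,\qquad q(y)^2\,\pd_\xi y=h,\qquad \cP=P(y),\qquad \cQ=\pd_xP(y).
\]
The It\^o--Wentzell formula gives $\d\log J(t,Z)=(2g-\frac\kappa2)\,\d t+\sigma'(y)\cdot\d W$. Hence, for almost every label,
\begin{gather*}
\d y=U\,\d t+\sigma(y)\cdot\d W,\qquad \d(\pd_\xi y)=\pd_\xi U\,\d t+\pd_\xi y\,\sigma'(y)\cdot\d W,\\
\d h=\bigl[2(U^2-\cP)\,\pd_\xi U+\kappa h\bigr]\,\d t-h\,\sigma'(y)\cdot\d W,
\end{gather*}
except that $h$ drops to zero when $\alpha$ vanishes. The function $h_+=4\beta_+^2/J$ has no such jump. It satisfies the same equation, with $(\pd_\xi U)_+$ in place of $\pd_\xi U$.

Apply It\^o's formula to $\psi(y)U\pd_\xi y$ and to $\psi(y)h_+$, and integrate in $\xi$ by the stochastic Fubini theorem. This gives \eqref{eq:weak} and \eqref{eq:qplus}. In the same way, $E=\int(U^2\pd_\xi y+h)\,\d\xi$ satisfies
\[
\d E\le\kappa E\,\d t+O(E)\cdot\d W.
\]
Thus $E$ stays bounded on bounded time intervals. Since $E$ and the flow control $\sup\abs{U}$ and $\norm{r}_{L^2}$, the solution is global. It is weakly continuous in $H^1(\T)$, because it is jointly continuous and locally bounded in that space.

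\medskip
\noindent\textit{4. Classical solutions.}
If $u$ is a classical solution as in Corollary \ref{cor:blowup}, the It\^o--Wentzell formula shows that $w=u\circ\phi_t$ solves $\pd_tw+J^{-1}w\,\pd_zw=-(\pd_xP)\circ\phi_t$. Let $Z$ be the flow of $w/J$, and set $U=w(t,Z)$, $\alpha=\sqrt{\pd_\xi Z}$ and $\beta=\pd_\xi U/(2\alpha)$. These functions solve \eqref{eq:lag}--\eqref{eq:PQ} with $\alpha>0$. By the uniqueness in Step 2, the two solutions agree on $[0,T^*)$.
\end{proof}

\end{document}
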